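\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}

\begin{document}

\title{Semialgebraic subsets of entropy-constrained sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blakaj and Wolf showed that the level sets of the von Neumann entropy are nowhere semialgebraic in dimension $d\geq 3$. We prove the optimal form of this statement: every semialgebraic subset of a level set, whatever its dimension, lies in finitely many unitary orbits. More generally, the local extrema of the entropy on any semialgebraic set have only finitely many spectra. The proof rests on a differential-algebraic criterion for critical points, which also applies to quantities defined by an optimization. We use it to determine which linear combinations of marginal entropies can be constant on a semialgebraic hypersurface, and to show that the largest semialgebraic families of positive classical channels with $n$ outputs and capacity $c$ have codimension exactly $n\lfloor e^c\rfloor$.
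\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A protocol built from finitely many operations on finite-dimensional systems can be described by polynomial equations and inequalities. By the Tarski-Seidenberg theorem, the states it can reach form a \emph{semialgebraic set}. The limits of such protocols, on the other hand, are usually expressed by entropies. This paper asks how much of an entropic limit can be attained within a semialgebraic set.\vspace*{5pt}

As an example, fix an initial state on $\C^d$ with entropy $c\in(0,\ln d)$ and a class of protocols that never lower the entropy $S$. Suppose the resources are bounded, so that the set $X$ of reachable states is semialgebraic. Then
\begin{equation}\label{eq:inclusion}
X\subseteq\{\rho\;|\;S(\rho)\geq c\},
\end{equation}
and the states reached without entropy production are those in which $X$ touches the surface $\cS_c:=\{\rho\,|\,S(\rho)=c\}$. With catalysts of unbounded dimension, all of $\cS_c$ can be approached \cite{Boes,Wilming}. Blakaj and Wolf \cite[Thm.3]{BW} proved that for $d\geq3$ no non-empty open piece of $\cS_c$ is semialgebraic, so $X$ cannot contain such a piece. For $d\geq4$ this leaves much room. The spectra of entropy $c$ form a set of dimension $d-2$, and $X$ might still contain a $(d-3)$-parameter family of them. There are, after all, algebraic coincidences: $(\frac14,\frac14,\frac14,\frac14,0)$ and $(\frac12,\frac18,\frac18,\frac18,\frac18)$ have the same entropy.

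We will see that such coincidences never form a semialgebraic curve. A semialgebraic subset of $\cS_c$ has only finitely many spectra (Thm.\ref{thm:main}). The same holds for the contact set $X\cap\cS_c$, although it is not a priori semialgebraic (Thm.\ref{thm:extrema}). Since unitary orbits are semialgebraic, nothing more can be excluded. The later sections treat optimized, relative and R\'enyi entropies, linear combinations of marginal entropies (Thm.\ref{thm:multi}), and the Shannon capacity (Thm.\ref{thm:capacity}).\vspace*{5pt}

The closest earlier work is \cite{BW}, which is based on analytic continuation of the Gauss map, and its sequel by Blakaj and Manai \cite{BM} on the relative entropy, the mutual information and R\'enyi entropies; see also \cite{Thesis}. These papers show that level sets, in some cases with an additional constraint, fail to be semialgebraic. Our method is different. Its differential-algebraic core is taken from Ax's proof of the functional Schanuel conjecture \cite{Ax}; see also \cite{Rosenlicht}. We apply it to critical points and combine it with the positivity of the relative entropy, much as in Birch's uniqueness theorem for log-linear models \cite{Birch}. Treating $\sum_i p_i\ln p_i$ as an algebraic object is also familiar from work of Cathelineau and Kontsevich, reviewed in \cite{IK}.

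\section{Preliminaries}\label{sec:prelim}

Let $\cD_d$ be the set of all $d\times d$ density matrices. We write $\lambda(\rho)\in\R^d$ for the decreasingly ordered eigenvalues of $\rho$ and call this vector the \emph{spectrum}. The map $\lambda$ is semialgebraic, and its fibers are the unitary orbits. The entropy is $S(\rho)=H(\lambda(\rho))$ with $H(p):=-\sum_ip_i\ln p_i$. For probability vectors, $D(p\|q):=\sum_i p_i\ln(p_i/q_i)$ is non-negative and vanishes only for $p=q$. For a vector $b$ with positive entries, $\ln b$ is taken entrywise and $b^v:=\prod_ib_i^{v_i}$.

Semialgebraic sets are defined over $\R$, and semialgebraic maps need not be continuous. Manifolds and maps are called \emph{Nash} if they are semialgebraic and real analytic. A Nash function on a connected open set satisfies a non-trivial polynomial equation \cite[Prop.8.1.8]{BCR}. Besides the dimension theory of semialgebraic sets \cite[Sec.2.8]{BCR}, we use two standard facts.

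\begin{enumerate}
\item[(A)] Given finitely many semialgebraic functions on a semialgebraic set, the set can be partitioned into finitely many Nash manifolds on which the functions are Nash and of constant sign. Each piece can be taken Nash diffeomorphic to an open cube, possibly of dimension zero \cite[Chaps.2, 9]{BCR}.
\item[(B)] Call a set or map \emph{definable} if it is definable in the o-minimal structure $\R_{\rm an,exp}$. This includes everything described by a first-order formula involving polynomials and $\ln$. The domain of a definable map can be partitioned into finitely many connected analytic submanifolds on which the map is analytic \cite{DM}. From a definable family of non-empty sets one can choose elements in a definable way \cite[Chap.6]{vdD}.
\end{enumerate}

A \emph{derivation} of a field $K\supseteq\R$ is an $\R$-linear map $\delta:K\to K$ that obeys the product rule. The commutator of two derivations is a derivation.

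\section{Critical points of logarithmic sums}\label{sec:criterion}

A \emph{logarithmic sum} on a Nash manifold $M$ is a function
\begin{equation}\label{eq:logsum}
f=g+a\cdot\ln b=g+\sum_{i=1}^n a_i\ln b_i,
\end{equation}
where $g$, $a_i$ and $b_i>0$ are Nash functions on $M$. The following criterion says that along a family of critical points, the coefficients $a$ are controlled by the multiplicative relations among the $b_i$.

\begin{theorem}\label{thm:criterion}
Let $f$ be as in Eq.\eqref{eq:logsum}, and let $Z\subseteq M$ be a connected analytic submanifold consisting of critical points of $f:M\to\R$. Define
$$\Lambda:=\{v\in\Z^n\;|\;b^v\text{ is constant on }Z\}.$$
Then $a(z)\in{\rm span}_\R\Lambda$ for all $z\in Z$. In particular,
\begin{equation}\label{eq:twopoint}
a(z)\cdot\big(\ln b(z)-\ln b(z')\big)=0\qquad\text{for all }z,z'\in Z.
\end{equation}
\end{theorem}

\emph{Remark:} $Z$ need not be semialgebraic. This is what makes the criterion useful for optimizations, whose solutions typically depend on the parameters in a transcendental way. If $f$ is constant and $M$ is connected, one may take $Z=M$.

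\begin{proof}
Eq.\eqref{eq:twopoint} follows from the first claim, since $v\cdot\ln b$ is constant on $Z$ for $v\in\Lambda$. Fix $z\in Z$. We may assume $\dim Z\geq1$, as otherwise $\Lambda=\Z^n$.

\emph{Step 1: reduction to a curve.} Take an analytic chart of $Z$ centered at $z$. For each $v\in\Z^n\setminus\Lambda$, the Taylor series of $b^v$ has a non-zero homogeneous term of positive degree. Choose a direction in which none of these countably many polynomials vanishes. This gives a non-constant analytic curve $\gamma:J\to Z$ through $z$, defined on an open interval, such that
\begin{equation}\label{eq:generic}
\Lambda=\{v\in\Z^n\;|\;b^v\circ\gamma\text{ is constant}\}.
\end{equation}
By analyticity, Eq.\eqref{eq:generic} remains true on every subinterval of $J$, and it suffices to prove $a(\gamma(t))\in{\rm span}_\R\Lambda$ on some subinterval. So we may shrink $J$ freely.

If finitely many semialgebraic sets cover an analytic arc, one of them contains a subarc, because the defining polynomials have constant signs on some subarc. Among the Nash submanifolds of $M$ that contain a subarc of $\gamma$, take one of minimal dimension $m$. The points of this subarc are critical for the restriction of $f$. By (A), we may therefore assume that $M$ is an open cube in $\R^m$. The components $\gamma_1,\ldots,\gamma_m$ are then algebraically independent over $\R$. Otherwise $\gamma$ would lie in a proper algebraic subset, and (A) would contradict the minimality of $m$.

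\emph{Step 2: a linear relation.} Let $K$ be the field of fractions of the real analytic functions on $J$. We regard $g$, $a_i$, $b_i$ and $\ell_i:=\ln b_i$ as elements of $K$ by composing them with $\gamma$. For a derivation $\delta$ of $K$, define $\omega(\delta)\in K^n$ by
$$\omega_i(\delta):=\delta\ell_i-\frac{\delta b_i}{b_i}.$$
Since $\gamma$ consists of critical points, $f\circ\gamma$ is a real constant. Applying $\delta$ to it gives
$$\delta g+\sum_i\ell_i\,\delta a_i+\sum_i a_i\,\delta\ell_i=0.$$
We also have $\sum_j\big((\partial_jf)\circ\gamma\big)\,\delta\gamma_j=0$, as every term vanishes. By Lem.\ref{lem:chain} in Appendix \ref{app:der}, $\delta$ obeys the chain rule for the Nash functions $g,a_i,b_i$, so this equation reads
$$\delta g+\sum_i\ell_i\,\delta a_i+\sum_i a_i\frac{\delta b_i}{b_i}=0.$$
Taking the difference, we obtain
\begin{equation}\label{eq:relation}
a\cdot\omega(\delta)=0\qquad\text{for every derivation $\delta$ of $K$.}
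\end{equation}

\emph{Step 3: constant coefficients.} The rest of the argument follows Ax \cite{Ax}. The derivation $\tau:=d/dt$ satisfies $\tau\ell_i=\tau b_i/b_i$. Hence
$$\tau\,\omega_i(\delta)=[\tau,\delta]\ell_i+\delta\Big(\frac{\tau b_i}{b_i}\Big)-\tau\Big(\frac{\delta b_i}{b_i}\Big)=\omega_i([\tau,\delta]).$$
Applying $\tau$ to Eq.\eqref{eq:relation}, and using Eq.\eqref{eq:relation} for $[\tau,\delta]$, shows that $(\tau a)\cdot\omega(\delta)=0$ for all $\delta$. By induction, $(\tau^ra)\cdot\omega(\delta)=0$ for all $r\geq0$. Write $a=\sum_k\varphi_kc_k$, where $c_k\in\R^n$ and the $\varphi_k$ are analytic functions that are linearly independent over $\R$. Their Wronskian is a non-zero element of $K$. Therefore $c_k\cdot\omega(\delta)=0$ for all $k$ and $\delta$.

Fix $k$ and write $c_k=\sum_j\beta_jv_j$ with $v_j\in\Z^n$ and real numbers $\beta_j$ that are linearly independent over $\Q$. With $u_j:=b^{v_j}\in K$, we have
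$$\delta(c_k\cdot\ell)=\sum_j\beta_j\frac{\delta u_j}{u_j}\qquad\text{for every }\delta.$$
By Lem.\ref{lem:residue} in Appendix \ref{app:der}, each $u_j$ is algebraic over $\R$ and hence a constant function on $J$. Eq.\eqref{eq:generic} gives $v_j\in\Lambda$. Thus every $c_k$, and with them $a(\gamma(t))$, lies in ${\rm span}_\R\Lambda$.
\end{proof}

\section{Semialgebraic subsets of entropy-surfaces have finitely many spectra}\label{sec:main}

We now come to the main result. It makes no assumption on rank or degeneracy.

\begin{theorem}\label{thm:main}
For any $d$ and $c$, every semialgebraic subset of
$$\cS_c=\{\rho\in\cD_d\;|\;S(\rho)=c\}$$
is contained in finitely many unitary orbits. More generally, the restriction of $S$ to a semialgebraic set $X\subseteq\cD_d$ is a semialgebraic function if and only if $\lambda(X)$ is finite.
\end{theorem}

\emph{Remarks:} 1. This contains \cite[Thm.3]{BW}. Indeed, $H$ is strictly concave, so a probability vector of entropy $c\in(0,\ln d)$ is not a local extremum of $H$ on the simplex. The level set $H=c$ thus disconnects each of its convex neighborhoods, which a finite set cannot do if $d\geq3$. So every non-empty open piece of $\cS_c$ has infinitely many spectra.

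2. For $c\in(0,\ln d)$, the largest dimension of a semialgebraic subset of $\cS_c$ is exactly $d^2-d$, the dimension of a non-degenerate orbit. The bound implied by \cite[Thm.3]{BW} is $d^2-3$, which is weaker for every $d\geq4$. Since $\dim\cS_c=d^2-2$, one also sees why $d=2$ is exceptional.

3. Any number of additional constraints of any form may be imposed. As long as infinitely many spectra remain, the resulting subset of $\cS_c$ is not semialgebraic.

4. For diagonal matrices, the theorem says that every semialgebraic set of probability vectors with constant Shannon entropy is finite.\vspace*{5pt}

We will deduce Thm.\ref{thm:main} from a statement about local extrema, which are not required to be strict.

\begin{theorem}\label{thm:extrema}
Let $X$ be a semialgebraic set, and let $g:X\to\R$, $w_j:X\to[0,\infty)$ and $\rho_j:X\to\cD_d$, $j=1,\ldots,k$, be semialgebraic maps. Define
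\begin{equation}\label{eq:weighted}
f(x):=g(x)+\sum_{j=1}^k w_j(x)\,S\big(\rho_j(x)\big).
\end{equation}
Then there is a finite set $\Sigma\subset\R^d$ such that $\lambda(\rho_j(x))\in\Sigma$ whenever $x$ is a local extremum of $f$ on $X$ and $w_j(x)>0$.
\end{theorem}

\emph{Remark:} In the situation of Eq.\eqref{eq:inclusion}, every point of $X\cap\cS_c$ is a minimum of $S$ on $X$. So the contact set lies in finitely many orbits.

\begin{proof}
Let $\lambda_{ji}(x)$ be the $i$'th eigenvalue of $\rho_j(x)$. By (A), $X$ is a finite union of Nash manifolds on which $g$, $w_j$ and $\lambda_{ji}$ are Nash and of constant sign. Let $M$ be one of them. After omitting the terms for which $w_j\lambda_{ji}$ vanishes on $M$, the restriction $f|_M$ is a logarithmic sum with $a_{ji}=-w_j\lambda_{ji}$ and $b_{ji}=\lambda_{ji}$.

Every local extremum of $f$ that lies in $M$ is a critical point of $f|_M$. The critical set is definable, so by (B) it is a finite union of connected analytic submanifolds $Z$. For $z,z'$ in the same $Z$, Eq.\eqref{eq:twopoint} becomes
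$$\sum_{j:\,w_j(z)>0} w_j(z)\;D\Big(\lambda\big(\rho_j(z)\big)\,\Big\|\,\lambda\big(\rho_j(z')\big)\Big)=0.$$
All terms are non-negative and must therefore vanish. Hence $\lambda\circ\rho_j$ is constant on $Z$ for each $j$ with $w_j>0$ on $M$. As there are finitely many $M$ and $Z$, the claim follows.
\end{proof}

\begin{proof}[Proof of Thm.\ref{thm:main}]
If $S|_X$ is semialgebraic, apply Thm.\ref{thm:extrema} to $f=g+S$ with $g:=-S|_X$. Then $f=0$, so every point of $X$ is a local extremum and $\lambda(X)$ is finite. Conversely, if $\lambda(X)$ is finite, then $X$ is a finite union of semialgebraic sets on which $S$ is constant.
\end{proof}

There is also an arithmetic consequence, which limits coincidences like the one in the introduction.

\begin{corollary}
For any $d$ and $c$ there are $C,\kappa>0$ such that, for all $T\geq3$, at most $C(\ln T)^\kappa$ probability vectors $p\in\Q^d$ with all denominators at most $T$ satisfy $H(p)=c$.
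\end{corollary}

\begin{proof}
Wilkie's conjecture, proven in \cite{BNZ}, gives such a bound for the rational points of height at most $T$ in any set definable in $\R_{\exp}$, after all connected semialgebraic subsets of positive dimension have been removed. By Thm.\ref{thm:main}, the level set of $H$ has no such subsets.
\end{proof}

\section{Optimized, relative and R\'enyi entropies}\label{sec:related}

Many quantities are entropies optimized over an auxiliary variable. For these, Thm.\ref{thm:extrema} yields the same dichotomy.

\begin{corollary}\label{cor:opt}
Let $f:X\to\R$ be as in Eq.\eqref{eq:weighted}, and let $\pi:X\to Y$ be a semialgebraic surjection. Assume that
$$F(y):=\min\{f(x)\;|\;\pi(x)=y\}$$
is attained for every $y\in Y$. Then $F$ is semialgebraic if and only if the spectra $\lambda(\rho_j(x))$ with $w_j(x)>0$, taken over all $y$ and all minimizers $x$, form a finite set. The same holds for maxima.
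\end{corollary}

\begin{proof}
If $F$ is semialgebraic, then $f-F\circ\pi$ is again of the form \eqref{eq:weighted}, and all minimizers are global minima of it. So Thm.\ref{thm:extrema} applies. Conversely, let the spectra form a finite set $\Sigma$. The minimization can be restricted to the semialgebraic set of those $x$ for which $w_j(x)>0$ implies $\lambda(\rho_j(x))\in\Sigma$. On this set $f$ is semialgebraic, and hence so is $F$ by Tarski-Seidenberg.
\end{proof}

For instance, the entropy-minimizing outputs of a quantum channel have only finitely many spectra. One finite set of spectra even suffices for a whole semialgebraic family of channels with equal minimal output entropy. Likewise, if the entanglement of formation is constant on a semialgebraic set of states, then their optimal decompositions of any given length involve only finitely many Schmidt spectra.

For the relative entropy $S(\rho\|\sigma)=-S(\rho)-\tr{\rho\ln\sigma}$, the second term is linear in $\rho$. Thm.\ref{thm:main} therefore gives the following strengthening of \cite[Cor.1]{BW}.

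\begin{corollary}
Let $\sigma\in\cD_d$ be positive definite. Every semialgebraic set of states on which $S(\,\cdot\,\|\sigma)$ is constant lies in finitely many unitary orbits.
\end{corollary}

R\'enyi entropies of rational order $\alpha\neq1$ have semialgebraic level sets. For the irrational orders, whose level sets were studied in \cite{BM}, the analogue of Thm.\ref{thm:main} has a direct proof.

\begin{proposition}
Let $\alpha>0$ be irrational. Every semialgebraic subset of $\cD_d$ on which $\tr{\rho^\alpha}$ is constant lies in finitely many unitary orbits.
\end{proposition}

\begin{proof}
By (A), it suffices to show that positive Nash functions $\lambda_i(t)$ on an interval with $\sum_i\lambda_i^\alpha-c=0$ are constant. Suppose one of them is not. Collecting proportional terms gives a linear relation among powers $u_k^\alpha$ of pairwise non-proportional positive Nash functions. It is non-trivial, since the non-constant terms have positive coefficients.

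Take a shortest non-trivial relation among the $u_k^\alpha$ with coefficients in the field of fractions of Nash functions, and write it as $1+\sum_{k\geq2}r_k(u_k/u_1)^\alpha=0$. Its derivative is a shorter relation, so each term is constant. Hence the non-constant function $u:=u_2/u_1$ and its power $u^\alpha$ are both algebraic over $\R(t)$, and thus algebraically dependent over $\R$. This is impossible, because the exponents in $u^{i+j\alpha}$, $i,j\geq0$, are pairwise distinct.
\end{proof}

\section{Linear combinations of marginal entropies}\label{sec:multi}

If entropies enter with both signs, spectra can vary along semialgebraic subsets of a level set, as product states show for the mutual information. Semialgebraic pieces of codimension one, however, can be classified. Consider $\C^d=\C^{d_1}\otimes\cdots\otimes\C^{d_n}$ with all $d_i\geq2$, and let $\rho_I$ be the reduced state on a non-empty subset $I\subseteq\{1,\ldots,n\}$.

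\begin{theorem}\label{thm:multi}
Let $f(\rho):=\sum_I\alpha_IS(\rho_I)$ with real coefficients that are not all zero. Suppose that $f=c$ on a semialgebraic set $Y$ of positive definite states with $\dim Y\geq d^2-2$. Then one of the following holds:
\begin{enumerate}
\item $f$ is a multiple of $S(\rho_i)$ with $d_i=2$;
\item $f$ is a multiple of $S(\rho_i)-S(\rho_j)$ with $d_i=d_j=2$, and $c=0$.
\end{enumerate}
\end{theorem}

\emph{Remark:} In these two cases the level sets are semialgebraic. In all other cases they are not semialgebraic near any positive definite regular point. This covers the mutual information, which was treated in \cite{BM}, as well as the conditional entropy and the conditional mutual information.

\begin{proof}
Assume first that $\alpha_I\neq0$ for some $I$ that is not a single qubit, and choose such an $I$ maximal under inclusion. Let $L$ be the tensor product over $i\in I$ of the spaces of traceless Hermitian matrices. It contains two linearly independent commuting matrices. If some $d_i\geq3$, take diagonal ones. Otherwise $|I|\geq 2$, and we take $\sigma_x\otimes\sigma_x$ and $\sigma_z\otimes\sigma_z$, both padded with factors $\sigma_z$.

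Adding an element of $L\otimes\1$ to $\rho$ changes $\rho_J$ only if $J\supseteq I$. By maximality, $f-\alpha_IS(\rho_I)$ is thus constant on the states in each coset of $L\otimes\1$. Since $Y$ has codimension at most one, it meets some coset in dimension at least $\dim L-1$. The map $\rho\mapsto\rho_I$ sends this intersection injectively onto a semialgebraic set of constant entropy in a coset of $L$. By Thm.\ref{thm:main}, that set has an isospectral semialgebraic subset of dimension at least $\dim L-1$. This contradicts Lem.\ref{lem:isospectral} in Appendix \ref{app:tech}.

After relabeling, we are left with $f=\sum_{i=1}^k\alpha_ih(x_i)$, where all $\alpha_i\neq0$, $h$ is the binary entropy, and $x_i$ is the smaller eigenvalue of the qubit state $\rho_i$. If $k=1$, we are in case (1), so let $k\geq2$. The states with some $x_i=\frac12$ form a set of codimension three, and elsewhere $\rho\mapsto x\in(0,\frac12)^k$ is a Nash submersion. The image of $Y$ therefore contains a non-empty, relatively open, semialgebraic piece $O$ of the analytic hypersurface $\sum_i\alpha_ih(x_i)=c$ in $(0,\frac12)^k$.

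Near any point of $O$, fix all coordinates except $x_i$ and $x_j$. As $h'\neq0$, what remains is the graph of a Nash function $x_j=y(x_i)$ with $y'\neq0$. Apply Eq.\eqref{eq:twopoint} to the constant logarithmic sum $\alpha_ih(t)+\alpha_jh(y(t))$, with $z=s$ and $z'=t$, and differentiate in $t$. This gives
$$\alpha_i\,\frac{s-t}{t(1-t)}+\alpha_j\,y'(t)\,\frac{y(s)-y(t)}{y(t)\big(1-y(t)\big)}=0 .$$
Fixing $t$ shows that $y$ is affine. If $\mu$ is its slope, then $\alpha_i\,y(1-y)=-\alpha_j\mu^2\,t(1-t)$ as polynomials in $t$. Comparing zeros gives $y=t$ or $y=1-t$. The latter is excluded by $t,y<\frac12$. So $x_i=x_j$ on $O$ and $\alpha_i=-\alpha_j$, for all $i\neq j$. This forces $k=2$ and $c=0$.
\end{proof}

\section{Channel capacity}\label{sec:capacity}

The Shannon capacity involves both an optimization and entropies of opposite sign. A channel with $m$ inputs and $n$ outputs is a matrix $W$ whose rows $W_1,\ldots,W_m\in\R^n$ are probability vectors. We call it \emph{positive} if all its entries are. Positive channels form a manifold of dimension $m(n-1)$. The capacity is $C(W):=\max_pI(p,W)$, where $p$ runs over the input distributions and
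\begin{equation}\label{eq:MI}
I(p,W):=\sum_{x,y}p_xW_{xy}\ln W_{xy}-\sum_yq_y\ln q_y,\qquad q:=\sum_xp_xW_x .
\end{equation}
By \cite[Thm.4.5.1]{Gallager}, $p$ is optimal with $C(W)=c$ if and only if
\begin{equation}\label{eq:KKT}
D(W_x\|q)\leq c\quad\text{for all $x$, with equality whenever }p_x>0.
\end{equation}

\begin{theorem}\label{thm:capacity}
Let $m,n\geq2$ and $0<c<\ln\min\{m,n\}$. The largest dimension of a semialgebraic set of positive channels with capacity $c$ is
$$m(n-1)-n\lfloor e^c\rfloor .$$
\end{theorem}

\emph{Remark:} The codimension is always at least two, so there is no exceptional case like $d=2$ for the entropy. A semialgebraic set of positive binary channels with capacity $c>0$ is finite.

\begin{proof}
Let $k:=\lfloor e^c\rfloor+1\leq\min\{m,n\}$. The claimed dimension equals $(n-k)+(m-k)(n-1)$.

\emph{Upper bound.} Every channel has an optimal $p$ for which the rows $W_x$ with $p_x>0$ are linearly independent. Indeed, a relation $\sum_xt_xW_x=0$ among these rows implies $\sum_xt_x=0$. Moving $p$ in direction $t$ until one more weight vanishes then preserves $q$ and Eq.\eqref{eq:KKT}.

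Let $Y$ be a non-empty semialgebraic set of positive channels with capacity $c$, and choose such an optimizer $p(W)$ definably. By (A) and (B), $Y$ contains a connected Nash manifold $U$ with $\dim U=\dim Y$ on which $p$ is analytic and has constant support $A$. Let $q(W)$ be the corresponding output distribution. Since $c>0$, we have $|A|\geq2$. Since $W$ is positive, the output does not determine the input, so $c<H(p)\leq\ln|A|$. Hence $|A|\geq k$.

Eq.\eqref{eq:MI} is a logarithmic sum on the product of $U$ with the open simplex of distributions with support $A$. The graph $Z$ of $p$ consists of global maxima, so Thm.\ref{thm:criterion} applies. We draw two conclusions from it. First, Eq.\eqref{eq:twopoint} reads
\begin{equation}\label{eq:capacitytwopoint}
\sum_{x\in A}p_x(W)\,D(W_x\|W'_x)=D\big(q(W)\,\|\,q(W')\big),\qquad W,W'\in U.
\end{equation}
So on $U$, the vector $q(W)$ determines all rows $W_x$ with $x\in A$.

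Second, $q$ is a Nash map on $U$. To see this, let $(u_j,v_j)\in\Z^{|A|n}\times\Z^n$ be a basis of the lattice $\Lambda$ in Thm.\ref{thm:criterion}, and let $V$ be the real span of the $v_j$. The coefficient vector in Eq.\eqref{eq:MI} has $-q$ as its second block. Thus, with suitable constants $\kappa_j>0$, the vector $q=q(W)$ satisfies
\begin{equation}\label{eq:Birch}
q\in V,\qquad q_y>0\ \text{ for all }y,\qquad W^{u_j}q^{v_j}=\kappa_j\ \text{ for all }j.
\end{equation}
Two solutions $q,\tilde q$ for the same $W$ obey $q-\tilde q\in V$ and $\ln q-\ln\tilde q\perp V$. Then $\sum_y(q_y-\tilde q_y)(\ln q_y-\ln\tilde q_y)=0$, which forces $q=\tilde q$; this is the uniqueness part of Birch's theorem \cite{Birch}. So Eq.\eqref{eq:Birch} describes the graph of the analytic map $q$ semialgebraically.

Consequently, for each $x\in A$, the function $\sum_yW_{xy}\ln\big(W_{xy}/q_y(W)\big)$ is a logarithmic sum on $U$. By Eq.\eqref{eq:KKT} it is constant. Apply Eq.\eqref{eq:twopoint} to it and differentiate in $z'$ at $z'=z$. Since $\sum_ydW_{xy}=0$, this yields
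$$\sum_y\frac{W_{xy}}{q_y}\,dq_y=0\quad\text{on $U$, for all }x\in A.$$
These are $|A|$ independent linear conditions on the image of $dq$, so $\dim q(U)\leq n-|A|$. By Eq.\eqref{eq:capacitytwopoint}, a channel in $U$ is determined by $q(W)$ and its $m-|A|$ rows outside $A$. Therefore
$$\dim Y\leq(n-|A|)+(m-|A|)(n-1)\leq(n-k)+(m-k)(n-1).$$

\emph{Lower bound.} Since $0<c<\ln k$, there is an $\epsilon\in(0,1)$ for which the $k\times k$ channel with entries $(1-\epsilon)\delta_{xy}+\epsilon/k$ has capacity $c$. Its optimal input and output are uniform. Split its last output into $n-k+1$ outputs according to a positive probability vector $t$ that does not depend on the input. This provides $n-k$ parameters. The output distribution becomes $q=(\frac1k,\ldots,\frac1k,\frac tk)$, and $D(W_x\|q)=c$ still holds for $x\leq k$.

Now append $m-k$ positive rows, subject only to $\sum_yW_{xy}^2/q_y<e^c$. This is an open semialgebraic condition, satisfied by $W_x=q$. By Jensen's inequality it implies $D(W_x\|q)<c$. By Eq.\eqref{eq:KKT}, all channels obtained in this way have capacity $c$. They form a semialgebraic set of dimension $(n-k)+(m-k)(n-1)$.
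\end{proof}

\appendix

\section{Derivations}\label{app:der}

This appendix contains the two algebraic facts used in the proof of Thm.\ref{thm:criterion}. Neither is new: the first is standard, and the second goes back to Ax \cite{Ax} and Rosenlicht \cite{Rosenlicht}.

\begin{lemma}\label{lem:chain}
Let $\gamma:J\to M$ be an analytic curve in an open cube $M\subseteq\R^m$ whose components are algebraically independent over $\R$. Let $\delta$ be a derivation of the field of fractions of the analytic functions on $J$. Then every Nash function $u$ on $M$ satisfies
$$\delta(u\circ\gamma)=\sum_{j=1}^m\big((\partial_ju)\circ\gamma\big)\,\delta\gamma_j .$$
\end{lemma}

\begin{proof}
Let $P(x,y)$ be a non-zero real polynomial of minimal degree in $y$ with $P(x,u(x))=0$ on $M$. By minimality, $Q(x):=(\partial_yP)(x,u(x))$ is a non-zero Nash function. Its zero set has dimension less than $m$ and thus lies in a proper algebraic subset of $\R^m$. Algebraic independence implies that $Q\circ\gamma$ is not the zero function. Apply $\delta$ to $P(\gamma,u\circ\gamma)=0$, insert $(\partial_jP)(x,u(x))=-Q(x)\,\partial_ju(x)$, and divide by $Q\circ\gamma$.
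\end{proof}

\begin{lemma}\label{lem:residue}
Let $K\supseteq\R$ be a field, $w\in K$, $u_1,\ldots,u_r\in K\setminus\{0\}$, and let $\beta_1,\ldots,\beta_r\in\R$ be linearly independent over $\Q$. If $\delta w=\sum_j\beta_j\,\delta u_j/u_j$ for every derivation $\delta$ of $K$, then all $u_j$ are algebraic over $\R$.
\end{lemma}

\begin{proof}
Suppose that $u:=u_1$, say, is transcendental, and extend it to a transcendence basis $\{u\}\cup B$ of $K$ over $\R$. Let $\delta$ be the unique derivation of $K$ that vanishes on $B$ and has $\delta u=1$. The Puiseux series in $u$ over an algebraic closure of $\R(B)$ form an algebraically closed field, so $K$ embeds into it over $\R(B)(u)$. As derivations extend uniquely along algebraic extensions in characteristic zero, $\delta$ acts as $d/du$.

The coefficient of $u^{-1}$ is zero in $\delta w$, and in $\delta u_j/u_j$ it is the order ${\rm ord}(u_j)\in\Q$. Hence $\sum_j\beta_j\,{\rm ord}(u_j)=0$ with ${\rm ord}(u_1)=1$. This contradicts the linear independence of the $\beta_j$.
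\end{proof}

\section{A technical lemma}\label{app:tech}

\begin{lemma}\label{lem:isospectral}
Let $L$ be a real vector space of Hermitian matrices that contains two linearly independent commuting matrices, and let $\sigma$ be Hermitian. Then every semialgebraic set of isospectral matrices in $\sigma+L$ has dimension at most $\dim L-2$.
\end{lemma}

\begin{proof}
We may assume $\sigma\perp L$ in the Hilbert-Schmidt inner product. Suppose that $\sigma+X$ has a fixed spectrum for all $X$ in a semialgebraic subset of $L$ of dimension at least $\dim L-1\geq1$. Since $\tr{(\sigma+X)^2}=\tr{\sigma^2}+\tr{X^2}$, this subset lies in a sphere of some radius $r>0$ and contains an open piece of it. The sphere is connected, so by analyticity $\tr{(\sigma+X)^k}$ is constant on all of it, for every $k\geq1$.

Take commuting orthonormal $A,B\in L$ and set $N:=A-iB$. The sphere contains the circle $X(\theta)=\frac r2(e^{i\theta}N+e^{-i\theta}N^*)$. The coefficient of $e^{ik\theta}$ in $\tr{(\sigma+X(\theta))^k}$ is $(r/2)^k\,\tr{N^k}$, and it must vanish for all $k\geq1$. So $N$ is nilpotent. But $N$ is normal and non-zero, a contradiction.
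\end{proof}

\end{document}
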